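\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{An Order Condition for Nonparametric Instrumental Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine how many instruments are needed for completeness, the
identification condition of nonparametric instrumental variable models,
when the joint density of $p$ endogenous regressors and $q$ instruments
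is drawn from a logistic Gaussian process. For a Mat\'ern covariance of
any smoothness, completeness holds with probability one if $q\ge p$,
and even bounded completeness fails with probability one if $q<p$.
Smoothness of the structural function substitutes for instruments at
an exact rate: functions with $r$ continuous derivatives are identified
if and only if $q+2r\ge p$. Below this threshold, no value of the
structural function is identified. The results extend to included
exogenous regressors and, with weighted dimensions, to densities whose
smoothness differs between instruments and regressors. They also
recover the linear model's division into underidentified, just
identified, and overidentified cases.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a nonparametric instrumental variable (NPIV) model, the structural
function is identified exactly when the distribution of the regressors
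given the instruments is complete \citep{NP2003}. Conditions of this
kind underlie the estimators of \citet{HH2005}, \citet{BCK2007}, and
\citet{DFFR2011}, the exogeneity test of \citet{BH2007}, and
identification with measurement error or proxies in \citet{HS2008} and
\citet{MGT2018}. Completeness corresponds to the rank condition of the
linear model. That model also has an order condition: the rank
condition holds for almost every first stage if there are at least as
many instruments as endogenous regressors, and it fails otherwise. A
comparable count would be particularly useful in the nonparametric
model, where completeness cannot be tested under the usual restrictions
\citep{CSS2013}; see also \citet{Freyberger2017}.

Earlier work on completeness follows two lines. The first gives
sufficient conditions within structured families, as in \citet{NP2003},
\citet{DH2011}, and \citet{HuShiu2018}. In the conditionally normal
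family, \citet{NP2003} show that the linear order condition is
necessary. The second line argues that completeness is generic.
\citet{Andrews2017} constructs broad classes of $L^2$-complete
distributions and proves a prevalence result for them.
\citet{CCLN2014} fix two orthonormal systems, draw the coefficients of
a diagonal operator at random, and obtain injectivity with probability
one. On the basis of these two results, which are the closest to ours,
they regard completeness as a weak condition when there are as many
continuous instruments as regressors. Their randomization, however,
requires only two infinite-dimensional Hilbert spaces. It yields
injectivity for one instrument and ten regressors just as it does for
ten instruments and one regressor. Whether the number of instruments
governs completeness outside structured families has thus remained
open.

Our approach randomizes the density itself. We use the logistic
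Gaussian process, a standard nonparametric prior on densities
\citep{Leonard1978,Lenk1988,VZ2008}, with a stationary covariance of
finite smoothness. It charges every uniform neighborhood of every
positive continuous density and does not prescribe the singular
functions of the operator. Any fixed nonzero function lies outside the
null space with probability one, whatever the dimensions. The
difficulty is that a null function may depend on the realized density,
so uncountably many functions must be treated at once.

We show that, for the Mat\'ern covariances, completeness holds almost
surely if $q\ge p$ and fails almost surely if $q<p$. The positive
result includes the boundary case $q=p$ and covers all integrable
functions. When $q<p$, we find the exact smoothness threshold for
identification: the Sobolev space of order $(p-q)/2$ contains no
nonzero null function, whereas every H\"older space of lower order
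contains an infinite-dimensional space of them. We prove these statements for a
larger class of covariances, in which each dimension is divided by the
smoothness of the density in that direction.

Section~\ref{sec:model} describes the model and the random design.
Section~\ref{sec:theory} states the order condition and the smoothness
threshold, and Section~\ref{sec:consequences} treats
overidentification and included exogenous regressors.
Section~\ref{sec:discussion} comments on exogeneity testing and on the
scope of the results. All proofs are in the appendices.

\section{Model, completeness, and random designs}\label{sec:model}

\subsection{Model and completeness}

Let
\begin{equation}\label{eq:model}
 Y=g(X)+U,\qquad \E[U\mid Z]=0,
\end{equation}
where $X\in[0,1]^p$, $Z\in[0,1]^q$, $p,q\ge1$, and $g(X)$ and $U$ are
integrable. The \emph{design} is the density $f$ of $(Z,X)$, which will
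be continuous and positive. A \emph{null function} is an integrable $h$
with $\E[h(X)\mid Z]=0$ a.s. The design is \emph{complete on} a linear
space $\B\subset L^1$ if $\B$ contains no nonzero null function. This
is equivalent to identification of $g$ within $\B$. Completeness,
$L^2$-completeness, and bounded completeness refer to $\B=L^1$, $L^2$,
and $L^\infty$. We write $H^r$ for the $L^2$-Sobolev space. The symbol
$C^r$ denotes the H\"older space or, for integer $r$, the space of $r$
times continuously differentiable functions. On cubes, these spaces are
defined by restriction.

\begin{remark}[No count is valid for every design]\label{rmk:example}
Independent $X$ and $Z$ give an incomplete design for all $p$ and $q$.
Conversely, let $(a_l)$ and $(e_l)$ enumerate the nonconstant elements
of the cosine bases on $[0,1]^q$ and $[0,1]^p$. If the numbers $c_l>0$
are small enough, then
\[
 f(z,x)=1+\sum_{l\ge1}c_l\,a_l(z)e_l(x)
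\]
is a positive $C^\infty$ density of the type considered by
\citet{Andrews2017}. Every cosine coefficient of a null function
vanishes, so this design is complete for all $p$ and $q$. A general
order condition must therefore allow exceptional designs.
\end{remark}

\subsection{Construction of the random design}

Given a baseline function $f_0$ and a Gaussian field $W$, set
\begin{equation}\label{eq:design}
 k(z,x)=f_0(z,x)e^{W(z,x)},\qquad
 f=\frac{k}{\int_{[0,1]^{q+p}}k}.
\end{equation}
Define
\[
 Th(z)=\int_{[0,1]^p}k(z,x)h(x)\,dx,\qquad
 T^*b(x)=\int_{[0,1]^q}k(z,x)b(z)\,dz.
\]
Since $\E[h(X)\mid Z=z]=Th(z)/T1(z)$, a function $h$ is null exactly
when $Th=0$ on $[0,1]^q$. From now on, ``almost surely'' refers to the
draw of $W$. Expectations involving $(Y,X,Z)$ are taken under the
realized design.

\section{Identification theory}\label{sec:theory}

\subsection{Regularity conditions}

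\begin{assumption}[Baseline]\label{A1}
The function $f_0$ is the restriction of a positive $C^\infty$ function
on $\R^{q+p}$.
\end{assumption}

\begin{assumption}[Gaussian field]\label{A2}
$W$ is a centered, stationary, continuous Gaussian field on $\R^{q+p}$.
For some $s_Z,s_X>0$, its spectral density satisfies
\[
 S(\xi,\omega)\asymp
 \bigl(1+|\xi|^{s_Z}+|\omega|^{s_X}\bigr)^{-2-d_Z-d_X},
 \qquad d_Z=\frac q{s_Z},\quad d_X=\frac p{s_X},
\]
on $\R^q\times\R^p$. Here $\asymp$ means that the ratio of the two
sides is bounded away from zero and infinity.
\end{assumption}

\begin{remark}\label{rmk:matern}
The parameters $s_Z$ and $s_X$ measure the smoothness of $W$ in $z$ and
in $x$. The Mat\'ern field of smoothness $\nu>0$ has spectral density
proportional to $(c+|\xi|^2+|\omega|^2)^{-\nu-(q+p)/2}$. It satisfies
Assumption~\ref{A2} with $s_Z=s_X=\nu$, for any variance and after any
invertible linear change of coordinates. In this case $d_Z\ge d_X$
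means $q\ge p$.
\end{remark}

When $d_Z<d_X$, define
\begin{equation}\label{eq:rstar}
 r_*=\frac{s_X}2(d_X-d_Z).
\end{equation}
This equals $(p-q)/2$ if $s_Z=s_X$.

\subsection{Two properties of the random operator}\label{sec:props}

Put $t=s_Z(2+d_Z+d_X)/2$. Let $(\psi_\lambda)$ be a sufficiently
regular orthonormal basis of compactly supported wavelets on $\R^q$;
Appendix~\ref{app:lemmas} lists the properties used. For each large
$j$, choose a set $I_j$ of $m_j\asymp2^{jq}$ wavelets of level $j$
whose supports are pairwise disjoint and lie in $[0,1]^q$. Define
\[
 L_jh=2^{jt}\bigl(\ip{Th}{\psi_\lambda}\bigr)_{\lambda\in I_j}
 \in\R^{m_j}.
\]
For fixed $h$, the scaling makes each coordinate of order one.

\begin{proposition}[A covering criterion for completeness]
\label{prop:cover}
Let Assumptions~\ref{A1} and \ref{A2} hold, and let $\B$ be a separable
Banach space continuously embedded in $L^1([0,1]^p)$. Suppose that
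almost surely there is a finite $B$ such that, for infinitely many $j$,
the image under $L_j$ of the unit ball of $\B$ is covered by at most
$e^{Bm_j}$ Euclidean balls of radius $B\sqrt{m_j}$. Then the design is
almost surely complete on $\B$.
\end{proposition}

\begin{proposition}[Solutions with small support]\label{prop:solve}
Let Assumptions~\ref{A1} and \ref{A2} hold with $d_Z<d_X$. Almost
surely, the following is true for every open ball $Q\subset(0,1)^p$
and every $0<r<r_*$. If $y\in C^\infty(\R^q)$, or if $y=Tv$ for a
polynomial $v$, then there is an $h\in C^r$ that vanishes outside $Q$
and satisfies $Th=y$ on $[0,1]^q$.
\end{proposition}

Both propositions rest on the same count. Resolution $2^{-j}$ in $z$
corresponds to resolution $2^{-js_Z/s_X}$ in $x$. At these resolutions,
$Th=y$ resembles a random system of $2^{js_Zd_Z}$ equations in
$2^{js_Zd_X}$ unknowns. The proof of Proposition~\ref{prop:cover}
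weighs a covering number against a small-ball probability, an idea
familiar from generic embedding theorems \citep{SYC1991}. The proof of
Proposition~\ref{prop:solve} adapts the net argument for the smallest
singular value of a rectangular random matrix \citep{LPRT2005}. The
additional work arises because the exponential in \eqref{eq:design}
makes the entries dependent and because all resolutions interact.

\begin{theorem}[Order condition]\label{thm:order}
Let Assumptions~\ref{A1} and \ref{A2} hold.

\textup{(i)} If $d_Z\ge d_X$, the design is almost surely complete.

\textup{(ii)} If $d_Z<d_X$, the continuous null functions almost surely
form an infinite-dimensional space.

In particular, for a Mat\'ern field, each of completeness,
$L^2$-completeness, and bounded completeness has probability one if
$q\ge p$ and probability zero if $q<p$.
\end{theorem}

\begin{theorem}[Smoothness threshold]\label{thm:smooth}
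Let Assumptions~\ref{A1} and \ref{A2} hold with $d_Z<d_X$. Almost
surely, both of the following hold.

\textup{(i)} The design is complete on $H^{r_*}$.

\textup{(ii)} For every $0<r<r_*$, every open ball $Q\subset(0,1)^p$,
and every polynomial $v$, there is a null function in $C^r$ that equals
$v$ outside $Q$.
\end{theorem}

\begin{remark}[Derivatives in place of instruments]\label{rmk:exchange}
For a Mat\'ern field and an integer $r\ge0$, the two theorems show that
$g$ is almost surely identified in $C^r$ if
\[
 q+2r\ge p,
\]
and almost surely not identified otherwise. For example, one instrument
identifies a continuously differentiable function of three endogenous
regressors, but not of four. When the inequality fails, take $v$
constant and let $Q$ avoid a given point $x_0$.
Theorem~\ref{thm:smooth}(ii) then shows that the identified set for
$g(x_0)$ is the whole real line.
\end{remark}

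\section{Overidentification and included regressors}
\label{sec:consequences}

\subsection{The three identification regimes}

A nonzero bounded $b$ with $T^*b=0$ satisfies $\E[b(Z)\mid X]=0$. Model
\eqref{eq:model} then implies the restriction $\E[b(Z)Y]=0$, which does
not involve $g$. See \citet{CS2018} for the general theory of such
overidentification. The next theorem classifies designs by the
injectivity of $T$ and $T^*$ on $L^1$.

\begin{theorem}[Underidentification, just identification, and
overidentification]\label{thm:three}
Under Assumptions~\ref{A1} and \ref{A2}, the following hold almost
surely.

\textup{(i)} If $d_Z<d_X$, then $T^*$ is injective and $T$ is not.

\textup{(ii)} If $d_Z=d_X$, then $T$ and $T^*$ are both injective.

\textup{(iii)} If $d_Z>d_X$, then $T$ is injective and $T^*$
annihilates a nonzero continuous function. Moreover, for every
$w\in C^\infty(\R^p)$ there is a continuous $b$ such that, in every
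model \eqref{eq:model} with design $f$,
\begin{equation}\label{eq:functional}
 \int_{[0,1]^p}w(x)g(x)\,dx=\E[b(Z)Y].
\end{equation}
\end{theorem}

In case (iii), every smoothly weighted average of $g$ thus meets the
range condition that \citet{ST2012} show to be necessary for regular
root-$n$ estimation.

\subsection{Included exogenous regressors}

Suppose that $Y=g(X,Z_1)+U$ and $\E[U\mid Z_1,Z]=0$, where
$Z_1\in[0,1]^{q_1}$ is included and $Z$ is excluded. Completeness now
means that $\E[h(X,Z_1)\mid Z_1,Z]=0$ forces $h=0$.

\begin{theorem}[Order condition with included regressors]
\label{thm:included}
Let the density of $(Z_1,Z,X)$ on the unit cube be proportional to
$f_0e^W$, where $f_0$ is positive and $C^\infty$ on $\R^{q_1+q+p}$.
Let $W$ be a continuous Gaussian field whose sections
$W(z_1,\cdot,\cdot)$ satisfy Assumption~\ref{A2} with common $s_Z$ and
$s_X$. If $d_Z\ge d_X$, completeness holds almost surely. If $d_Z<d_X$,
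bounded completeness fails almost surely.
\end{theorem}

Sections of a Mat\'ern field are Mat\'ern fields of the same
smoothness. As in the linear model, the count therefore compares the
excluded instruments with the endogenous regressors and does not
involve $q_1$.

\section{Discussion}\label{sec:discussion}

\subsection{Implications for exogeneity testing}

Let $G(X)=\E[Y\mid X]$. \citet{BH2007} test the hypothesis $g=G$
through the restriction $\E[Y-G(X)\mid Z]=0$, which says that $g-G$ is
a null function. If $d_Z\ge d_X$, Theorem~\ref{thm:order} makes the two
hypotheses equivalent for almost every design. If $d_Z<d_X$, take
$U=h(X)$ for a nonzero null function $h$. The instrument is then valid
and $X$ is endogenous, yet the tested restriction holds exactly. By
Theorem~\ref{thm:smooth}, the equivalence is restored if $g-G$ is known
to lie in $H^{r_*}$.

\subsection{Scope of the results}

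Because the conclusions have probability one, they pass to mixtures
over the baseline, the variance, and the length scales. They also pass
to every law that is absolutely continuous with respect to such a
mixture. In particular, under a logistic Mat\'ern prior, the posterior
probability of completeness given any finite sample of $(Z,X)$ is
$\ind(q\ge p)$.

The theorems describe typical designs under the laws in
Assumption~\ref{A2}. They do not certify a given design, and by
Remark~\ref{rmk:example} no count of variables can do so. Within this
class, the law matters only through $s_Z/s_X$, and the unweighted count
corresponds to equal smoothness in all variables. Infinitely smooth
fields, unbounded supports, and rates of estimation are not treated
here. For noninteger $r_*$, the endpoint is settled in the Sobolev
scale but not for the H\"older space $C^{r_*}$.

\appendix
\numberwithin{equation}{section}
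\numberwithin{lemma}{section}
\section{Auxiliary lemmas and proofs}\label{app:lemmas}

In the appendices, $P$ refers to the Gaussian field, as does $\E$ when
applied to functions of that field. Write
\[
 s=s_Z,\qquad \kappa=s_Z/s_X,\qquad j'=\lceil\kappa j\rceil,\qquad
 \rho(\xi,\omega)=1+|\xi|+|\omega|^{1/\kappa}.
\]
Then $2t=2s+q+\kappa p$ and $S\asymp\rho^{-2t}$. The inequality
$d_Z\ge d_X$ is equivalent to $q\ge\kappa p$, and when it fails we have
$\kappa(p-2r_*)=q$. Fix $0<\eta<\alpha<\min\{1,s,s/\kappa\}$. Constants
$c,C>0$ may change between occurrences and do not depend on the
resolution levels. Rescaling $\omega$ by $(1+|\xi|)^\kappa$ gives
\begin{equation}\label{eq:trace}
 \int_{\R^p}|\omega|^{2a}\rho^{-2t}\,d\omega
 =C_a(1+|\xi|)^{-2s-q+2\kappa a},\qquad 0\le a\le\alpha.
\end{equation}
Hence $\int(|\xi|+|\omega|)^{2\alpha}S<\infty$, and Kolmogorov's
criterion shows that $W$ is almost surely locally $C^\eta$. Define
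$\norm\nu_\pm^2=\int|\hat\nu|^2\rho^{\pm2t}$, where $\hat\nu$ is the
Fourier transform. Then
\begin{equation}\label{eq:tensor}
 \norm{\phi\otimes v}_+\le
 C\bigl(\norm\phi_{H^t}\norm v_2+\norm\phi_2\norm v_{H^{t/\kappa}}\bigr).
\end{equation}

We use four standard facts.

\smallskip\noindent
(F1) \emph{Wavelets} \citep{Daubechies1992,Meyer1992}. There are
orthonormal bases $(\psi_\lambda)$ of $L^2(\R^q)$ and $(\chi_\mu)$ of
$L^2(\R^p)$ consisting of compactly supported wavelets of any
prescribed finite regularity. We take the regularity to exceed every
exponent used below. Levels are indexed by $j\ge0$, and level zero
includes the scaling functions. Let $[\phi]_j$ be the vector of
level-$j$ coefficients of $\phi$, and let $|\cdot|$ be the Euclidean
norm. Then
\[
 \norm\phi_{H^a}^2\asymp\sum_j2^{2ja}|[\phi]_j|^2,\qquad
 \norm\phi_{B^a_{2,\infty}}\asymp\sup_j2^{ja}|[\phi]_j|,
\]
where $a$ may be negative. For noninteger $r>0$, a series in $\chi_\mu$
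whose level-$l$ coefficients are uniformly $O(2^{-l(r+p/2)})$ belongs
to $C^r$. The orthogonal projection $P_j$ onto levels at most $j$ in
$L^2(\R^q)$ has a kernel bounded by
$C2^{jq}\ind(|z-z'|\le C2^{-j})$.

\smallskip\noindent
(F2) \emph{Products} \citep[Chapter 2]{BCD2011}. For $a>0$, the space
$\mathbb A_a=B^a_{2,\infty}(\R^q)\cap L^\infty$ satisfies
$\norm{uv}_{\mathbb A_a}\le C\norm u_{\mathbb A_a}\norm v_{\mathbb A_a}$.
By its power series, $v\mapsto e^v-1$ is therefore Lipschitz on bounded
subsets of $\mathbb A_a$.

\smallskip\noindent
(F3) \emph{Gaussian concentration} \citep{Ledoux2001}. If $G$ is a
centered Gaussian element of a separable Hilbert space with covariance
at most $\sigma^2I$ and $F$ is $1$-Lipschitz, then
$P\{|F(G)-\E F(G)|>\sigma u\}\le2e^{-u^2/2}$. In $\R^m$ this gives
$P\{|G|>\sigma(\sqrt m+u)\}\le2e^{-u^2/2}$.

\smallskip\noindent
(F4) \emph{Maurey's lemma} \citep{Pisier1981}. In a Hilbert space, a
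convex combination of points of norm at most one lies within $N^{-1/2}$
of an average of $N$ of those points, with repetitions allowed.

\smallskip
Let $\Lambda_j$ index the level-$j$ wavelets whose supports meet
$[0,1]^q$, and let $D\supset[0,1]^q$ be a closed cube containing all
these supports. Multiply the extension of $f_0$ by a nonnegative
$C_c^\infty$ function equal to one on $D\times[0,1]^p$. This leaves the
design unchanged and defines $k$ on $\R^{q+p}$ and $Th$ on $\R^q$. Let
$\mathcal D$ be a closed cube containing the support of $f_0$ in its
interior. Put $V=\zeta W$, where $\zeta\in C_c^\infty$ equals one on
$\mathcal D$.

The event that a Borel subset of $\B$ contains a null function is an
analytic subset of $C(\mathcal D)$ and hence universally measurable
\citep{Kechris1995}. All probability spaces are taken to be complete.

\begin{lemma}[Second moments]\label{lem:moments}
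Let $F$ be $k$ or $V$, and let $\phi$ be a finite combination of
level-$j$ wavelets with $\norm\phi_2=1$. For $v\in L^2(\R^p)$ and
$x,x'\in\R^p$,
\begin{align}
 \E|\ip F{\phi\otimes v}|^2&\le C2^{-2jt}\norm v_2^2,\label{eq:m1}\\
 \E\ip{F(\cdot,x)}\phi^2&\le C2^{-j(2s+q)},\label{eq:m2}\\
 \E\ip{F(\cdot,x)-F(\cdot,x')}\phi^2
 &\le C2^{-j(2s+q)}(2^{\kappa j}|x-x'|)^{2\alpha}.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
We have $\rho(u+u')\le C\max\{\rho(u),\rho(u')\}$, and $\rho^{-2t}$ is
integrable. Splitting the convolution integral according to the larger
argument gives $\rho^{-2t}*\rho^{-2t}\le C\rho^{-2t}$. Let $R$ be the
covariance function of $W$. The field $e^W$ is stationary with
covariance $e^{R(0)}(e^R-1)$, so its spectral density is
\[
 e^{R(0)}\sum_{n\ge1}\frac{S^{*n}}{n!}\le C\rho^{-2t}.
\]
Multiplication by a $C_c^\infty$ function is bounded for
$\norm\cdot_-$, by Young's inequality and
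$\rho(u)^{-t}\le C\rho(u')^{-t}\rho(u-u')^t$. Also, $\E k$ is a
multiple of $f_0$, and $|\ip{f_0}\nu|\le C\norm{f_0}_+\norm\nu_-$.
Thus $\E|\ip F\nu|^2\le C\norm\nu_-^2$ for each of the choices
$\nu=\phi\otimes v$, $\phi\otimes\delta_x$, and
$\phi\otimes(\delta_x-\delta_{x'})$. The three norms $\norm\nu_-$ are
bounded by constant multiples of
\[
 \norm\phi_{H^{-t}}\norm v_2,\qquad
 \norm\phi_{H^{-s-q/2}},\qquad
 |x-x'|^\alpha\norm\phi_{H^{-s-q/2+\kappa\alpha}}.
\]
The first bound uses $\rho\ge1+|\xi|$, and the other two use
\eqref{eq:trace}. Now apply (F1).
\end{proof}

\begin{lemma}[Extraction of independent components]\label{lem:split}
There is a constant $c_0>0$ with the following property. Let
$u_1,\dots,u_m$ be continuous functions with compact support such that
$\norm{\sum_ia_iu_i}_+\le|a|$ for all $a\in\R^m$. Then $W$ can be
realized as
\[
 W=W'+c_0\sum_{i=1}^m\theta_iu_i,
\]
where $\theta\sim N(0,I_m)$ is independent of the continuous Gaussian
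field $W'$.
\end{lemma}

\begin{proof}
For a finite combination $\nu$ of point masses,
\[
 \sum_i\ip{u_i}\nu^2=\sup_{|a|=1}\Bigl\langle\sum_ia_iu_i,\nu\Bigr\rangle^2
 \le C\norm\nu_-^2\le c_0^{-2}\Var\ip W\nu,
\]
by the lower bound on $S$. Subtracting $c_0^2\sum_iu_i\otimes u_i$ from
the covariance kernel of $W$ therefore leaves a covariance kernel. A
centered Gaussian field $W'$ with this kernel has increment variances
no larger than those of $W$, so it has a continuous version.
\end{proof}

\begin{lemma}[Uniform regularity of sections]\label{lem:sections}
Almost surely there is a finite $B$ such that, for all $j\ge0$ and
$x,x'\in[0,1]^p$,
\[
 |[k(\cdot,x)]_j|\le B2^{-js},\qquad
 |[k(\cdot,x)-k(\cdot,x')]_j|\le B2^{-js}(2^{\kappa j}|x-x'|)^\eta.
\]
\end{lemma}

\begin{proof}
We first prove both bounds for $V$. The Gaussian vector
$G_j(x)=[V(\cdot,x)]_j$ is supported on a fixed set of at most
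$C2^{jq}$ coordinates. Inequalities \eqref{eq:m2} and \eqref{eq:m3}
bound the covariance matrices of its values and increments. Let
$\mathcal G_l$ be the grid of mesh $2^{-l}$ in $[0,1]^p$. Apply (F3)
with $u=C_1\sqrt{j+i+1}$ to the increments between neighbors of
$\mathcal G_{j'+i}$ for $i\ge0$, and with $i=0$ to the values on
$\mathcal G_{j'}$. There are at most $C2^{p(j'+i)}$ such vectors for
each $(i,j)$, so the failure probabilities are summable if $C_1$ is
large. Moreover, $2^{jq/2}+u\le C2^{jq/2}\sqrt{i+1}$. By the
Borel--Cantelli lemma, there is almost surely a finite $B$ for which
the values are bounded by $B2^{-js}$ and the increments by
$B2^{-js}2^{-i\eta}$. Summing along dyadic approximations gives the
first bound everywhere and the second for $|x-x'|\le2^{-j'}$. At larger
distances, the second bound follows from the first.

These bounds and the local $C^\eta$ regularity of $W$ show that
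$x\mapsto V(\cdot,x)$ is bounded in $\mathbb A_s$ and $\eta$-H\"older
in $\mathbb A_{s-\kappa\eta}$. By (F2), the same is true of
$k=f_0+f_0(e^V-1)$. Fact (F1) converts this into the stated bounds.
\end{proof}

Part (ii) of the next lemma is an entropy bound for convex hulls in the
spirit of \citet{BP1990}. Its freedom from logarithmic factors is
needed when $d_Z=d_X$.

\begin{lemma}[Two covering bounds]\label{lem:covering}
\textup{(i)} An ellipsoid in $\R^m$ whose squared semi-axes sum to at
most $Bm$ is covered by $(2+2B)^{m/2}$ balls of radius two.

\textup{(ii)} Let $n=2^{lp}$, and let $y:[0,1]^p\to\R^m$ satisfy
$|y(x)|\le1$ and $|y(x)-y(x')|\le(2^l|x-x'|)^\eta$. Then
$\{\int yh:\norm h_1\le1\}$ is covered by $e^{Cn}$ balls of radius
$C/\sqrt n$, where $C$ depends only on $p$ and $\eta$.
\end{lemma}

\begin{proof}
For (i), let $\tau_i$ be the semi-axes and take a maximal subset with
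pairwise distances greater than two. The unit balls about its points
are disjoint. Comparing support functions shows that they lie in the
ellipsoid with semi-axes $\{2(1+\tau_i^2)\}^{1/2}$. A comparison of
volumes and the arithmetic--geometric mean inequality give the claim.

For (ii), let $x_i$ be the lower corner of the dyadic cube of side
$2^{-l-i}$ containing $x$. Put $y_0(x)=y(x_0)$ and
$y_i(x)=y(x_i)-y(x_{i-1})$ for $i\ge1$. Then $y=\sum_iy_i$ uniformly,
and $y_i$ takes at most $n2^{ip}$ values, each of norm at most
$C2^{-i\eta}$. The vector $\int y_ih$ is a convex combination of these
values and their negatives. Let $N_i=\lfloor n2^{-i\eta}\rfloor$. If
$N_i\ge1$, (F4) approximates this vector within $C2^{-i\eta/2}/\sqrt n$
by one of at most
\[
 \binom{2n2^{ip}+N_i}{N_i}
 \le\bigl(6e\,2^{i(p+\eta)}\bigr)^{n2^{-i\eta}}
\]
averages. If $N_i=0$, the zero vector achieves the same accuracy. The
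errors sum to at most $C/\sqrt n$, and the logarithms of the counts sum
to at most $Cn$.
\end{proof}

For the last two lemmas, assume $q<\kappa p$ and fix an open ball
$Q\subset(0,1)^p$. For each $j$ beyond some $j_Q$, choose a set $M_j$
of $n_j\asymp2^{j\kappa p}$ wavelets $\chi_\mu$ of level $j'$ whose
supports are pairwise disjoint and lie in $Q$. Define the matrices
\[
 A_{ij}=\bigl(\ip k{\psi_\lambda\otimes\chi_\mu}\bigr)_{
 \lambda\in\Lambda_i,\,\mu\in M_j}.
\]

\begin{lemma}[Interaction between resolutions]\label{lem:opnorm}
Fix $\varepsilon\in(0,1)$ and an integer $N$ with $\varepsilon N\ge t+1$,
and let the wavelet regularity exceed $N$. Almost surely there is a
finite $B$ such that, for all $i\ge j\ge j_Q$,
\[
 \norm{A_{ij}}_{\rm op}\le B2^{-i(1-\varepsilon)t}
 \bigl(2^{iq/2}+\sqrt{n_j}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Phi\in C_c^\infty(\R)$ equal the exponential function on
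$[-H,H]$. If $\sup_{\mathcal D}|W|\le H$, then $k=f_0\Phi(W)$. Since
some integer $H$ has this property, it suffices to prove the bound with
$k$ replaced by $f_0\Phi(W)$.

Fix $i$ and put $M=2^{i(1-\varepsilon)}$. Write $W=W_0+W_1$, where the
summands are independent and have spectral densities
$S\ind(\rho\le M)$ and $S\ind(\rho>M)$. As an element of
$L^2(\mathcal D)$, the field $W_1$ has covariance at most $CM^{-2t}I$.
For unit vectors $a$ and $b$, the variable $a^\top A_{ij}b$ is a
$C$-Lipschitz function of $W_1\in L^2(\mathcal D)$. The operator norm
of a matrix is at most twice the maximum of its bilinear form over
$1/4$-nets of the two unit spheres, and here at most
$9^{|\Lambda_i|+n_j}$ pairs are needed. Applying (F3) conditionally on
$W_0$ and taking a union bound gives
\[
 P\Bigl\{\norm{A_{ij}-\E[A_{ij}\mid W_0]}_{\rm op}
 >CM^{-t}\bigl(2^{iq/2}+\sqrt{n_j}\bigr)\Bigr\}\le2\exp(-2^{iq}).
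\]

By stationarity, $\E[\Phi(W)\mid W_0]=\bar\Phi(W_0)$, where $\bar\Phi$
is the convolution of $\Phi$ with a normal law. Each derivative of
$\bar\Phi$ is bounded independently of $i$. A $z$-derivative of $W_0$
of order $l$ is Gaussian with standard deviation at most $CM^l$. The
chain rule and H\"older's inequality therefore give
\[
 \E\int\norm{f_0\bar\Phi(W_0)(\cdot,x)}_{H^N}^2\,dx\le CM^{2N}.
\]
By (F1) and Bessel's inequality, the squared Frobenius norm of
$\E[A_{ij}\mid W_0]$ has mean at most
$C2^{-2iN}M^{2N}\le C2^{-2i(t+1)}$. This norm thus exceeds $2^{-it}$
with probability at most $C4^{-i}$. Both failure probabilities are
summable over pairs $j\le i$, and the Borel--Cantelli lemma applies.
\end{proof}

Let $\mathcal S$ be the space of finite combinations of the
$\psi_\lambda$ with $\lambda\in\bigcup_i\Lambda_i$. Define the
seminorms
\[
 \Gamma_j(\phi)=\sum_{\mu\in M_j}|\ip k{\phi\otimes\chi_\mu}|,
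 \qquad\phi\in\mathcal S.
\]
For $0<r<r_*$, put
\begin{equation}\label{eq:beta}
 \beta=t-\kappa(p/2-r)>0,\qquad
 \gamma=\kappa(r_*-r)=t-\beta-q/2>0.
\end{equation}

\begin{lemma}[Lower bound at a dominant resolution]\label{lem:lower}
Fix $0<r<r_*$ and take the wavelets sufficiently regular. Almost surely
there are $a>0$ and $j_0$ such that
\[
 \Gamma_j(\phi)\ge a2^{-jt}n_j
\]
for all $j\ge j_0$ and all $\phi\in\mathcal S$ satisfying
\begin{equation}\label{eq:dominant}
 \norm{P_j\phi}_2=1,\qquad
 \norm{P_i\phi}_2\le2^{(i-j)\beta}\quad\text{for all }i\ge j.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ and then $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:choices}
 \delta\beta<\eta,\qquad(1+\delta)q<\kappa p,\qquad
 \varepsilon t<\gamma\delta/(1+\delta).
\end{equation}
Take wavelets for which Lemma~\ref{lem:opnorm} applies with this
$\varepsilon$. Put $J=\lfloor(1+\delta)j\rfloor$, and let
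$\mathcal C_j$ be the set of $\phi\in P_J\mathcal S$ satisfying
\eqref{eq:dominant}. It suffices to work on the event
$E=\{\norm W_{C^\eta(\mathcal D)}\le H\}$ for a fixed integer $H$.
Constants below may depend on $H$.

\emph{A single function.}
Fix $\phi\in\mathcal C_j$ and write $\phi_0=P_j\phi$. Then
$\norm\phi_2\le2^{\delta\beta j}$. By \eqref{eq:tensor} and (F1),
$\norm{\sum_\mu b_\mu\phi_0\otimes\chi_\mu}_+\le C2^{jt}|b|$.
Lemma~\ref{lem:split} gives
\[
 W=W'+\sigma2^{-jt}\sum_{\mu\in M_j}\theta_\mu\,\phi_0\otimes\chi_\mu,
\]
with $\sigma>0$ independent of $j$ and $\phi$. Condition on $W'$. For
$\tau\in\R$, set
\[
 W_{\mu,\tau}=W'+\sigma2^{-jt}\tau\,\phi_0\otimes\chi_\mu,\qquad
 F_\mu(\tau)=\ip{f_0e^{W_{\mu,\tau}}}{\phi\otimes\chi_\mu}.
\]
Let $\mathcal J_\mu$ be the set of $\tau$ for which $W_{\mu,\tau}$ has
$C^\eta$ norm at most $H$ on
$\mathcal D\cap(\R^q\times\operatorname{supp}\chi_\mu)$. It is an
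interval, by convexity of the norm. Because the supports are disjoint,
$F_\mu(\theta_\mu)=\ip k{\phi\otimes\chi_\mu}$, and on $E$ we have
$\theta_\mu\in\mathcal J_\mu$ for every $\mu$.

For $\tau\in\mathcal J_\mu$, differentiation gives
\[
 F_\mu'(\tau)=\sigma2^{-jt}\ip\phi{K\phi_0},\qquad
 K(z)=\int f_0(z,x)e^{W_{\mu,\tau}(z,x)}\chi_\mu(x)^2\,dx.
\]
Here $K\ge c$ on $D$ and $\norm K_{C^\eta(\R^q)}\le C$. The kernel
bound in (F1) and Schur's test give
$\norm{KP_j-P_jK}_{\rm op}\le C2^{-j\eta}$. Since $\phi_0$ is supported
in $D$ and $P_j\phi_0=\phi_0$,
\[
 \ip\phi{K\phi_0}
 =\ip{\phi_0}{K\phi_0}+\ip\phi{(KP_j-P_jK)\phi_0}
 \ge c-C2^{j(\delta\beta-\eta)}\ge c/2
\]
for large $j$. Consequently, the set
$\{\tau\in\mathcal J_\mu:|F_\mu(\tau)|\le8a2^{-jt}\}$ has length at
most $Ca$. If $E$ occurs and $\Gamma_j(\phi)\le4a2^{-jt}n_j$, then at
least half of the independent variables $\theta_\mu$ fall in their
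respective sets. For a sufficiently small constant $a$, it follows that
\begin{equation}\label{eq:smallball}
 P\bigl(E\cap\{\Gamma_j(\phi)\le4a2^{-jt}n_j\}\bigr)
 \le2^{n_j}(Ca)^{n_j/2}\le e^{-n_j}.
\end{equation}

\emph{All functions in $\mathcal C_j$.}
The set $\mathcal C_j$ lies in a ball of radius $2^{\delta\beta j}$ in
a space of dimension at most $C2^{(1+\delta)jq}$. It therefore contains
a $2^{-jt}$-net of logarithmic cardinality at most
$Cj2^{(1+\delta)jq}$, which is $o(n_j)$ by \eqref{eq:choices}. By
\eqref{eq:smallball} and the Borel--Cantelli lemma, almost surely on
$E$ we have $\Gamma_j>4a2^{-jt}n_j$ on the net for all large $j$.
Bessel's inequality gives
$\Gamma_j(\phi)\le\sqrt{n_j}\norm k_2\norm\phi_2$ for every $\phi$.
Hence $\Gamma_j\ge3a2^{-jt}n_j$ on $\mathcal C_j$ for all large $j$.

\emph{The finer levels.}
If $\phi\in\mathcal S$ satisfies \eqref{eq:dominant}, then
$P_J\phi\in\mathcal C_j$ and $|[\phi]_i|\le2^{(i-j)\beta}$ for $i>J$.
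Since $q<\kappa p$, we have
$2^{iq/2}+\sqrt{n_j}\le C2^{(i-j)q/2}\sqrt{n_j}$.
Lemma~\ref{lem:opnorm} and \eqref{eq:beta} yield
\[
 \Gamma_j(\phi-P_J\phi)
 \le\sqrt{n_j}\sum_{i>J}\norm{A_{ij}}_{\rm op}2^{(i-j)\beta}
 \le CB2^{-jt}n_j\sum_{i>J}2^{i\varepsilon t-(i-j)\gamma}.
\]
For $i>J$ we have $i-j\ge i\delta/(1+\delta)$. By \eqref{eq:choices},
the last sum is the tail of a convergent geometric series or smaller,
so it tends to zero. The triangle inequality completes the proof.
\end{proof}

\section{Proofs of propositions and theorems}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:cover}}

Fix an integer $B$. Let $E_j$ be the event that $|W|\le B$ on the unit
cube and that the covering property holds at level $j$ with constant
$B$. Let $E$ be the event that infinitely many $E_j$ occur. By
hypothesis, the events $E$ exhaust a set of probability one as $B$
increases. We show that each $h_0\in\B\setminus\{0\}$ has a
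deterministic $\varepsilon>0$ such that
\begin{equation}\label{eq:local}
 P(E\cap\mathcal N)=0,\qquad
 \mathcal N=\{\text{some null $h$ satisfies }
 \norm{h-h_0}_\B\le\varepsilon\}.
\end{equation}
By separability, countably many such balls cover $\B\setminus\{0\}$, so
this proves the proposition. Constants below may depend on $B$ and
$h_0$, but not on $\varepsilon$ or $j$. Write $m=m_j$.

\emph{Choice of a direction.}
Choose $A\ge1$ such that $A^{-1}\le f_0e^w\le A$ on the unit cube
whenever $|w|\le B+1$. Choose $u\in C_c^\infty(\R^p)$ with $|u|\le1$
and $\int|u-\operatorname{sign}h_0|\,|h_0|\le\norm{h_0}_1/(2A^2)$. For
every measurable $w$ with values in $[A^{-1},A]$,
\begin{equation}\label{eq:positive}
 \int uwh_0\ge\norm{h_0}_1/(2A).
\end{equation}
By \eqref{eq:tensor}, (F1), and Lemma~\ref{lem:split}, there is a
$\sigma>0$ independent of $j$ for which we may write
\[
 W=W'+\sigma2^{-jt}\sum_{\lambda\in I_j}\theta_\lambda\,
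 \psi_\lambda\otimes u.
\]
The event $\Omega_j=\{|\theta|\le2\sqrt m,\
\max_\lambda|\theta_\lambda|\le j\}$ satisfies
$\sum_jP(\Omega_j^c)<\infty$. On $\Omega_j$,
\begin{equation}\label{eq:close}
 \norm{W-W'}_\infty\le Cj2^{-j(t-q/2)}=o(1).
\end{equation}

\emph{The equation satisfied by $\theta$.}
Define $L_j'$ as $L_j$ with $W'$ in place of $W$. Disjointness of the
supports gives the exact identity
\begin{equation}\label{eq:identity}
 (L_jh)_\lambda=(L_j'h)_\lambda+\sigma\theta_\lambda\int uw_\lambda h,
\end{equation}
where
\[
 w_\lambda(x)=\int\psi_\lambda(z)^2f_0(z,x)
 \int_0^1e^{\{W'+\tau(W-W')\}(z,x)}\,d\tau\,dz.
\]
Put
\[
 w_\lambda'(x)=\int\psi_\lambda(z)^2f_0(z,x)e^{W'(z,x)}\,dz,\qquad
 \Delta=\operatorname{diag}\Bigl(\sigma\int uw_\lambda'h_0\Bigr).
\]
The matrix $\Delta$ depends only on $W'$. On $E_j\cap\Omega_j$, for
large $j$, both $w_\lambda$ and $w_\lambda'$ take values in
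$[A^{-1},A]$, and their difference is uniformly $o(1)$ by
\eqref{eq:close}. Identity \eqref{eq:identity} also gives
$|L_jh-L_j'h|\le C\sqrt m\norm h_\B$. Together with
\eqref{eq:positive}, this shows that $W'$ has the following two
properties:

\smallskip
(a) $\Delta$ is invertible and $\norm{\Delta^{-1}}_{\rm op}\le C$;

(b) the image of the unit ball under $L_j'$ is covered by $e^{Bm}$
balls of radius $C\sqrt m$.

\smallskip\noindent
If in addition $h$ is null and $\norm{h-h_0}_\B\le\varepsilon$, then
$|\int uw_\lambda h-\int uw_\lambda'h_0|\le C\varepsilon$ for large
$j$. Since $L_jh=0$, identity \eqref{eq:identity} yields
\begin{equation}\label{eq:theta}
 |\Delta\theta+L_j'h_0+L_j'(h-h_0)|\le C\varepsilon\sqrt m.
\end{equation}

\emph{Completion of the proof.}
Condition on a value of $W'$ with properties (a) and (b). By
\eqref{eq:theta}, the event $E_j\cap\Omega_j\cap\mathcal N$ confines
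$\theta$ to a union of at most $e^{Bm}$ balls of radius
$C\varepsilon\sqrt m$ that are determined by $W'$. The unit ball of
$\R^m$ has volume at most $(2\pi e/m)^{m/2}$, so each of these balls
has standard Gaussian measure at most $(C\varepsilon\sqrt e)^m$. Choose
$\varepsilon$ so that $e^BC\varepsilon\sqrt e\le1/2$. Independence of
$\theta$ and $W'$ gives
\[
 P(E_j\cap\mathcal N)\le2^{-m_j}+P(\Omega_j^c)
\]
for large $j$. The left side depends only on the law of $W$, so the use
of a different realization for each $j$ is immaterial. The
Borel--Cantelli lemma proves \eqref{eq:local}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:solve}}

By countability, it suffices to treat one ball $Q$ and one noninteger
$r\in(0,r_*)$. Take $\beta$, the wavelets, and $j_0$ from
Lemma~\ref{lem:lower}. We solve the equation for every
$y\in L^2(\R^q)$ with
\begin{equation}\label{eq:data}
 \sum_i2^{i\beta}|[y]_i|<\infty.
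\end{equation}
A smooth $y$, cut off outside the unit cube, satisfies \eqref{eq:data}
by (F1). For a monomial $v$, \eqref{eq:m1} gives
$\E|[Tv]_i|\le C2^{-i(t-q/2)}$. Since $\gamma>0$, almost surely $Tv$
satisfies \eqref{eq:data} for all monomials, and hence for all
polynomials.

Fix $l\ge j_0$. For $\phi\in P_l\mathcal S$, define
\[
 \norm\phi_*=\max_{j\ge j_0}2^{-j\beta}\norm{P_j\phi}_2,\qquad
 \Theta\phi=\Bigl(2^{-j\kappa(r+p/2)}\ip k{\phi\otimes\chi_\mu}
 \Bigr)_{j_0\le j\le l,\ \mu\in M_j}.
\]
If $\phi\ne0$, the maximum is attained at some $j\le l$, and
$\phi/\norm{P_j\phi}_2$ satisfies \eqref{eq:dominant} at that level.
Lemma~\ref{lem:lower} gives
\[
 \norm{\Theta\phi}_{\ell^1}
 \ge a2^{-j\kappa(r+p/2)}2^{-jt}n_j2^{j\beta}\norm\phi_*
 \ge c\norm\phi_*,
\]
because $n_j\asymp2^{j\kappa p}$ and the exponents cancel by
\eqref{eq:beta}. On the other hand,
\[
 |\ip y\phi|\le\norm\phi_*\sum_i2^{\beta\max\{i,j_0\}}|[y]_i|.
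\]
Thus $|\ip y\phi|\le C_y\norm{\Theta\phi}_{\ell^1}$, where $C_y$ is
random but independent of $l$. By the Hahn--Banach theorem, there are
coefficients $|b_{j\mu}^{(l)}|\le C_y$ such that
\[
 h_l=\sum_{j=j_0}^l2^{-j\kappa(r+p/2)}
 \sum_{\mu\in M_j}b_{j\mu}^{(l)}\chi_\mu
\]
satisfies $\ip{Th_l}\phi=\ip y\phi$ for all $\phi\in P_l\mathcal S$.

Pass to a subsequence along which every coefficient converges. The
$j$th summand has supremum norm $O(2^{-j\kappa r})$ uniformly in $l$,
so $h_l$ converges uniformly to a function $h$ that vanishes outside
$Q$. Only boundedly many $j$ share the same level $j'$, so $h\in C^r$
by (F1). Finally, $Th-y$ is orthogonal to every wavelet whose support
meets $[0,1]^q$. It therefore vanishes almost everywhere on that cube,
and everywhere on it when $y$ is continuous.\hfill$\square$

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
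For (i), write $L_jh=\int\ell(x)h(x)\,dx$, where
\[
 \ell_\lambda(x)=2^{jt}\ip{k(\cdot,x)}{\psi_\lambda},\qquad
 \lambda\in I_j,\quad x\in[0,1]^p.
\]
Let $n=2^{j'p}$. Then $2^{j(t-s)}\asymp\sqrt{m_jn}$. By
Lemma~\ref{lem:sections}, almost surely the map
$\ell/(CB\sqrt{m_jn})$ satisfies the conditions of
Lemma~\ref{lem:covering}(ii) with $l=j'$, for every large $j$. The
image under $L_j$ of the unit ball of $L^1$ is therefore covered by
$e^{Cn}$ balls of radius $CB\sqrt{m_j}$. Since $q\ge\kappa p$, we have
$n\le Cm_j$. Proposition~\ref{prop:cover} applies with $\B=L^1$.

For (ii), fix a ball $Q$ whose closure lies in $(0,1)^p$. For each
polynomial $v$, Proposition~\ref{prop:solve} provides a continuous $h$
that vanishes outside $Q$ and satisfies $Th=Tv$. Then $v-h$ is null and
equals $v$ outside $Q$. Distinct monomials give linearly independent
null functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
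Part (ii) follows from the construction just given, since
Proposition~\ref{prop:solve} allows any $Q$ and gives $h\in C^r$.

For (i), let $\B=H^{r_*}([0,1]^p)$ and $M=2^{j\kappa}$. Extend
$\ell_\lambda$ by zero to $\R^p$. Inequalities \eqref{eq:m1} and
\eqref{eq:m2} give
\[
 \sup_\omega\E|\hat\ell_\lambda(\omega)|^2\le C,\qquad
 \E\norm{\ell_\lambda}_2^2\le CM^p.
\]
The functional $h\mapsto\int\ell_\lambda h$ has norm at most
$C\norm{\ell_\lambda}_{H^{-r_*}(\R^p)}$ on $\B$. Splitting the
frequency integral at $|\omega|=M$ and using $0<r_*<p/2$, we obtain
\[
 \E\norm{\ell_\lambda}_{H^{-r_*}}^2
 \le C\int_{|\omega|\le M}(1+|\omega|)^{-2r_*}\,d\omega+CM^{p-2r_*}
 \le CM^{p-2r_*}=C2^{jq}.
\]
The Hilbert--Schmidt norm of $L_j$ on $\B$ thus satisfies
$\E\norm{L_j}_{\rm HS}^2\le Cm_j^2$. By Fatou's lemma, almost surely
there is a finite $B$ with $\norm{L_j}_{\rm HS}^2\le Bm_j^2$ for
infinitely many $j$. For these $j$, the operator $m_j^{-1/2}L_j$ maps
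the unit ball onto an ellipsoid whose squared semi-axes sum to at most
$Bm_j$. Lemma~\ref{lem:covering}(i) verifies the hypothesis of
Proposition~\ref{prop:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Assumptions~\ref{A1} and \ref{A2} are preserved when $(z,q,s_Z)$ and
$(x,p,s_X)$ are interchanged, and this interchange replaces $T$ by
$T^*$. The statements about injectivity follow by applying
Theorem~\ref{thm:order} to both operators. If $d_Z>d_X$,
Proposition~\ref{prop:solve} applied to $T^*$ gives, after rescaling, a
continuous $b$ with $\int f(z,x)b(z)\,dz=w(x)$ on $[0,1]^p$. Hence
$\E[b(Z)Y]=\E[b(Z)g(X)]=\int wg$, which is \eqref{eq:functional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:included}]
An integrable $h(x,z_1)$ has conditional mean zero exactly when
$h(\cdot,z_1)$ is null for the section of the design at almost every
$z_1$. The set of pairs $(W,z_1)$ whose section has a nonzero null
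function is analytic, and so is the corresponding set for continuous
null functions. Theorem~\ref{thm:order} and Fubini's theorem therefore
show that, almost surely, the conclusion of that theorem holds for
almost every section. If $d_Z\ge d_X$, this proves completeness.

If $d_Z<d_X$, fix such a realization of $W$. Consider the pairs
$(z_1,h)$ in $[0,1]^{q_1}\times C([0,1]^p)$ for which
$\norm h_\infty=1$ and $h$ is null at $z_1$. They form a closed set
whose projection has full Lebesgue measure. By the Jankov--von Neumann
theorem, a closed subset of a product of Polish spaces admits a
universally measurable selection on its projection
\citep[Theorem 18.1]{Kechris1995}. Such a selection defines a bounded,
measurable, nonzero $h(x,z_1)$ with conditional mean zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andrews(2017)]{Andrews2017}
Andrews, D. W. K. (2017): ``Examples of $L^2$-complete and
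boundedly-complete distributions,'' \emph{Journal of Econometrics},
199, 213--220.

\bibitem[Bahouri et~al.(2011)]{BCD2011}
Bahouri, H., J.-Y. Chemin, and R. Danchin (2011): \emph{Fourier
Analysis and Nonlinear Partial Differential Equations}, Springer.

\bibitem[Ball and Pajor(1990)]{BP1990}
Ball, K., and A. Pajor (1990): ``The entropy of convex bodies with
`few' extreme points,'' in \emph{Geometry of Banach Spaces}, Cambridge
University Press, 25--32.

\bibitem[Blundell et~al.(2007)]{BCK2007}
Blundell, R., X. Chen, and D. Kristensen (2007): ``Semi-nonparametric
IV estimation of shape-invariant Engel curves,'' \emph{Econometrica},
75, 1613--1669.

\bibitem[Blundell and Horowitz(2007)]{BH2007}
Blundell, R., and J. L. Horowitz (2007): ``A non-parametric test of
exogeneity,'' \emph{Review of Economic Studies}, 74, 1035--1058.

\bibitem[Canay et~al.(2013)]{CSS2013}
Canay, I. A., A. Santos, and A. M. Shaikh (2013): ``On the testability
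of identification in some nonparametric models with endogeneity,''
\emph{Econometrica}, 81, 2535--2559.

\bibitem[Chen et~al.(2014)]{CCLN2014}
Chen, X., V. Chernozhukov, S. Lee, and W. K. Newey (2014): ``Local
identification of nonparametric and semiparametric models,''
\emph{Econometrica}, 82, 785--809.

\bibitem[Chen and Santos(2018)]{CS2018}
Chen, X., and A. Santos (2018): ``Overidentification in regular
models,'' \emph{Econometrica}, 86, 1771--1817.

\bibitem[Darolles et~al.(2011)]{DFFR2011}
Darolles, S., Y. Fan, J.-P. Florens, and E. Renault (2011):
``Nonparametric instrumental regression,'' \emph{Econometrica}, 79,
1541--1565.

\bibitem[Daubechies(1992)]{Daubechies1992}
Daubechies, I. (1992): \emph{Ten Lectures on Wavelets}, SIAM.

\bibitem[D'Haultfoeuille(2011)]{DH2011}
D'Haultfoeuille, X. (2011): ``On the completeness condition in
nonparametric instrumental problems,'' \emph{Econometric Theory}, 27,
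460--471.

\bibitem[Freyberger(2017)]{Freyberger2017}
Freyberger, J. (2017): ``On completeness and consistency in
nonparametric instrumental variable models,'' \emph{Econometrica}, 85,
1629--1644.

\bibitem[Hall and Horowitz(2005)]{HH2005}
Hall, P., and J. L. Horowitz (2005): ``Nonparametric methods for
inference in the presence of instrumental variables,'' \emph{Annals of
Statistics}, 33, 2904--2929.

\bibitem[Hu and Schennach(2008)]{HS2008}
Hu, Y., and S. M. Schennach (2008): ``Instrumental variable treatment
of nonclassical measurement error models,'' \emph{Econometrica}, 76,
195--216.

\bibitem[Hu and Shiu(2018)]{HuShiu2018}
Hu, Y., and J.-L. Shiu (2018): ``Nonparametric identification using
instrumental variables: Sufficient conditions for completeness,''
\emph{Econometric Theory}, 34, 659--693.

\bibitem[Kechris(1995)]{Kechris1995}
Kechris, A. S. (1995): \emph{Classical Descriptive Set Theory},
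Springer.

\bibitem[Ledoux(2001)]{Ledoux2001}
Ledoux, M. (2001): \emph{The Concentration of Measure Phenomenon},
American Mathematical Society.

\bibitem[Lenk(1988)]{Lenk1988}
Lenk, P. J. (1988): ``The logistic normal distribution for Bayesian,
nonparametric, predictive densities,'' \emph{Journal of the American
Statistical Association}, 83, 509--516.

\bibitem[Leonard(1978)]{Leonard1978}
Leonard, T. (1978): ``Density estimation, stochastic processes and
prior information,'' \emph{Journal of the Royal Statistical Society,
Series B}, 40, 113--146.

\bibitem[Litvak et~al.(2005)]{LPRT2005}
Litvak, A. E., A. Pajor, M. Rudelson, and N. Tomczak-Jaegermann (2005):
``Smallest singular value of random matrices and geometry of random
polytopes,'' \emph{Advances in Mathematics}, 195, 491--523.

\bibitem[Meyer(1992)]{Meyer1992}
Meyer, Y. (1992): \emph{Wavelets and Operators}, Cambridge University
Press.

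\bibitem[Miao et~al.(2018)]{MGT2018}
Miao, W., Z. Geng, and E. J. Tchetgen Tchetgen (2018): ``Identifying
causal effects with proxy variables of an unmeasured confounder,''
\emph{Biometrika}, 105, 987--993.

\bibitem[Newey and Powell(2003)]{NP2003}
Newey, W. K., and J. L. Powell (2003): ``Instrumental variable
estimation of nonparametric models,'' \emph{Econometrica}, 71,
1565--1578.

\bibitem[Pisier(1981)]{Pisier1981}
Pisier, G. (1981): ``Remarques sur un r\'esultat non publi\'e de
B.~Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981},
\'Ecole Polytechnique, Expos\'e 5.

\bibitem[Sauer et~al.(1991)]{SYC1991}
Sauer, T., J. A. Yorke, and M. Casdagli (1991): ``Embedology,''
\emph{Journal of Statistical Physics}, 65, 579--616.

\bibitem[Severini and Tripathi(2012)]{ST2012}
Severini, T. A., and G. Tripathi (2012): ``Efficiency bounds for
estimating linear functionals of nonparametric regression models with
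endogenous regressors,'' \emph{Journal of Econometrics}, 170, 491--498.

\bibitem[van der Vaart and van Zanten(2008)]{VZ2008}
van der Vaart, A. W., and J. H. van Zanten (2008): ``Rates of
contraction of posterior distributions based on Gaussian process
priors,'' \emph{Annals of Statistics}, 36, 1435--1463.

\end{thebibliography}
\end{document}
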